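\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.5in]{geometry}
\usepackage{dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\title{Eventual Regularization of Fractional Mean Curvature Flow via Threshold Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron proved that fractional mean curvature flow turns any open set trapped between two vertical translates of a Lipschitz subgraph into a Lipschitz subgraph in finite time. We give a short proof. The regularization already occurs in the threshold dynamics approximation of the flow, where it comes from a pigeonhole argument. The proof also improves the waiting time by a factor of $s$, and recovers the original Lipschitz constant up to an arbitrarily small loss.
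\end{abstract}

\section{Introduction}

Fix $d\geq 2$ and $s\in(0,1)$, and write points of $\R^d$ as $X=(x,x_d)$ with $x\in\R^{d-1}$. The $s$-fractional mean curvature of a set $E$ at a regular boundary point $X$ is
\begin{equation}
H_s(X,E):=-s(1-s)\,P.V.\int_{\R^d}\frac{\1_E^\pm(X+Z)}{|Z|^{d+s}}\,dZ,
\end{equation}
where $\1_E^\pm$ equals $1$ on $E$ and $-1$ on the complement $\mathcal CE$. Fractional mean curvature flow moves $\partial E_t$ with outward normal velocity $-H_s$. To define it for an arbitrary open set $E_0$, one takes a bounded Lipschitz function $U_0$ with $\{U_0>0\}=E_0$ and solves the level set equation
\begin{equation}\label{e:levelset}
\partial_tU=-H_s\big(X,\{U(t,\cdot)\geq U(t,X)\}\big)\,|\nabla_XU|,\qquad U(0,\cdot)=U_0,
\end{equation}
in the viscosity sense. The open sets $E_t=\{U(t,\cdot)>0\}$ depend only on $E_0$, and form the \emph{minimal viscosity supersolution} of the flow. (In \cite{Cam19} the same sets are described using $-U$, which also solves the equation.)

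\begin{theorem}\label{t:main}
Let $R,L\geq0$, let $u_0:\R^{d-1}\to\R$ be $L$-Lipschitz, and let $E_0\subseteq\R^d$ be an open set with
\begin{equation}\label{e:trapped}
\left\{x_d<u_0(x)-\frac R2\right\}\subseteq E_0\subseteq\left\{x_d<u_0(x)+\frac R2\right\}.
\end{equation}
Let $E_t$ be the minimal viscosity supersolution starting from $E_0$, and let $0<\eps\leq1$. Then $E_t$ is the subgraph of an $(L+\eps)$-Lipschitz function for every $t\geq T$, where
\begin{equation}\label{e:T}
T=\frac{C(d)(1+L)^{d+s}}{s(1-s)}\left(\frac R\eps\right)^{1+s},\qquad C(d)=\frac{8\cdot12^{d+1}}{|B_1^{d-1}|}.
\end{equation}
\end{theorem}

The case $\eps=1$ gives the main theorem of Cameron \cite[Theorem 1.1]{Cam19}, whose bound has $s^2(1-s)$ in the denominator. The factor $1/(s(1-s))$ in \eqref{e:T} matches the time that Cameron finds for a half space together with a parallel slab.

\subsection{Background}

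Fractional mean curvature arises as the first variation of the fractional perimeter of \cite{CRS10}. Imbert \cite{Imb09} proved that \eqref{e:levelset} is well posed. Caffarelli and Souganidis \cite{CS10} obtained the flow as the limit of a threshold scheme of Merriman--Bence--Osher type \cite{MBO92}, in which one repeatedly convolves $\1_E^\pm$ with a heavy-tailed kernel and takes the sign. Chambolle, Novaga and Ruffini \cite{CNR17} proved convergence for the explicit kernel used below. They also showed that the flow preserves convexity by proving this first for the scheme, and we use the scheme in the same way.

The closest earlier work is \cite{Cam19}, which contains the only previous proof of eventual regularization that we know of. Adapting a method of Kiselev \cite{Kis11}, Cameron defines moduli of continuity for sets and propagates a time dependent modulus whose value at the origin decreases to zero. The decrease is driven by the region between $E_t$ and its translate. We take these ideas from that paper. Shrinking the defect in a cone of monotonicity at the price of narrowing the cone is an idea from Caffarelli's work on flat free boundaries \cite{Caf89}. For the further regularity of Lipschitz graphs under the flow, see \cite{CN21}.

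\subsection{Argument Outline}

The argument of \cite{Cam19} estimates curvatures at a first point where the modulus is lost. This requires a $C^{1,1}$ modulus, an integral rearrangement, control at spatial infinity, and control of the measure of the level sets. We instead run an induction on the steps of the threshold scheme, using only affine moduli, and none of these issues arises.

Suppose that $E$ lies between two $\ell$-Lipschitz subgraphs at vertical distance $\delta$, and let $Z=(z,\delta+\ell|z|)$. If $P$ is within $\delta$ below the lower graph, then $P\in E$ and $P+2Z\notin E$. So one of the two jumps $P\to P+Z\to P+2Z$ leaves $E$. In Section 2 this gives a lower bound on the volume of $E\setminus(E-Z)$. In Section 3 we deduce that the scheme lowers the modulus $\delta+\ell r$ on $0\leq r\leq\rho$ at a rate comparable to $\delta/\rho^{1+s}$. In Section 4 we apply this to the moduli
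\begin{equation}\label{e:omega}
\omega_a(r)=Ra^2+(L+\eps-\eps a)\,r,
\end{equation}
as $a$ decreases from $1$ to $0$ at constant speed. The line $\omega_a$ moves down only where $r\lesssim a$, and there at a rate $\lesssim a$. The available rate is $a^2/a^{1+s}=a^{1-s}\geq a$, which is enough.

The only result used without proof is Imbert's well-posedness theorem. Convergence of the scheme is known, but we include a proof in the appendix in exactly the form we need.

\section{Moduli of Continuity for Sets}

The following definition and Lemma \ref{l:sandwich} are from \cite[Section 2]{Cam19}.

\begin{definition}
A set $E\subseteq\R^d$ has modulus $\omega:[0,\infty)\to[0,\infty)$ if
\begin{equation}
x_d-y_d<\omega(|x-y|)\qquad\text{for all }X\in E,\ Y\notin E.
\end{equation}
Equivalently, $E-Z\subseteq E$ whenever $z_d\geq\omega(|z|)$.
\end{definition}

\begin{lemma}\label{l:sandwich}
Let $\delta,\ell\geq0$, and let $E\neq\emptyset,\R^d$ have modulus $\delta+\ell r$. Then there is an $\ell$-Lipschitz function $g:\R^{d-1}\to\R$ with
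\begin{equation}
\{x_d<g(x)\}\subseteq E\subseteq\{x_d\leq g(x)+\delta\}.
\end{equation}
\end{lemma}

\begin{proof}
Set $g(x)=\inf_{Y\notin E}\,(y_d+\ell|x-y|)$. Then $g(x)\leq x_d$ for $X\notin E$, and $g(x)\geq x_d-\delta$ for $X\in E$. As an infimum of $\ell$-Lipschitz functions which is finite at some point, $g$ is finite everywhere and $\ell$-Lipschitz.
\end{proof}

The next lemma is the source of the regularization.

\begin{lemma}\label{l:volume}
Let $E$ be a measurable set with modulus $\delta+\ell r$, where $0<\delta\leq\rho$. Let $Q\in\partial E$, and let $Z=(z,\delta+\ell|z|)$ with $|z|\leq\rho$. Then $N=E\setminus(E-Z)$ satisfies
\begin{equation}
|N\cap B_{(5+2\ell)\rho}(Q)|\geq\tfrac12|B_1^{d-1}|\,\delta\rho^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
Take $g$ from Lemma \ref{l:sandwich}, and consider the layer
\[
\Sigma=\{(p,p_d):\ |p-q|<\rho,\ \ g(p)-\delta<p_d<g(p)\},
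\]
which has volume $|B_1^{d-1}|\delta\rho^{d-1}$. Every $P\in\Sigma$ lies in $E$, while $P+2Z\notin E$ because
\[
p_d+2z_d>g(p)+\delta+2\ell|z|\geq g(p+2z)+\delta.
\]
So $P\in N$ if $P+Z\notin E$, and $P+Z\in N$ otherwise. Therefore
\[
|\Sigma|\leq|N\cap\Sigma|+|N\cap(\Sigma+Z)|.
\]
Since $g(q)\leq q_d\leq g(q)+\delta$, we have $\Sigma\subseteq B_{(3+\ell)\rho}(Q)$. As $|Z|\leq(2+\ell)\rho$, both $\Sigma$ and $\Sigma+Z$ lie in $B_{(5+2\ell)\rho}(Q)$.
\end{proof}

\section{Threshold Estimates}

Given a time step $h>0$, define the kernel $J_h$ and the length $\lambda=\lambda(h)>0$ by
\begin{equation}\label{e:kernel}
J_h(Z)=\frac{s(1-s)}{\lambda^{d+s}+|Z|^{d+s}},\qquad\int_{\R^{d-1}}J_h(z,0)\,dz=\frac1{2h}.
\end{equation}
By scaling, $\lambda^{1+s}$ is a constant multiple of $h$. One step of the scheme sends a measurable set $E$ to the open set
\begin{equation}
S_hE=\{J_h*\1_E^\pm>0\}.
\end{equation}

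Up to a linear change of time, the following is the convergence theorem of \cite[Theorem 3.1]{CNR17}, a variant of the one in \cite{CS10}. It is proved in the appendix.

\begin{theorem}\label{t:convergence}
Let $U$ solve \eqref{e:levelset} with $U_0$ bounded and Lipschitz. Fix $t\geq0$, $X\in\R^d$ and $\gamma\neq U(t,X)$. Then for all sufficiently small $h$,
\[
X\in S_h^{\lfloor t/h\rfloor}\{U_0>\gamma\}\quad\Longleftrightarrow\quad U(t,X)>\gamma.
\]
\end{theorem}

We now show that each step improves an affine modulus at short distances.

\begin{lemma}\label{l:step}
There is $h_0=h_0(d,s)>0$ with the following property. Let $E$ be a measurable set with modulus $\delta+\ell r$, and suppose that $0<\delta\leq\rho$ and $h\leq h_0\rho^{1+s}$. Then $S_hE$ has modulus
\begin{equation}\label{e:theta}
\delta+\ell r-\theta\,\1_{\{r\leq\rho\}},\qquad\text{where }\ \theta=\frac{s(1-s)|B_1^{d-1}|}{(9+3\ell)^{d+s}}\,\frac{\delta h}{\rho^{1+s}}.
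\end{equation}
\end{lemma}

\begin{proof}
Choose $h_0$ so small that $h\leq h_0\rho^{1+s}$ forces $\lambda\leq\rho$ and $\theta\leq\delta$, and puts more than half of the mass of $J_h$ in $B_\rho(0)$.

Let $w=J_h*\1_E^\pm$. Since $J_h$ is decreasing in $|z_d|$, \eqref{e:kernel} gives
\begin{equation}\label{e:lip}
|\partial_{x_d}w|\leq\int_{\R^d}|\partial_{z_d}J_h|\,dZ=2\int_{\R^{d-1}}J_h(z,0)\,dz=\frac1h.
\end{equation}
If $z_d\geq\delta+\ell|z|$, then $E-Z\subseteq E$, so for every $Y$
\begin{equation}\label{e:gap}
w(Y)-w(Y+Z)=2\int_{E\setminus(E-Z)}J_h(P-Y)\,dP\geq0.
\end{equation}
Hence $S_hE=\{w>0\}$ has modulus $\delta+\ell r$.

Suppose that the improved modulus fails. Then there are $X,Y$ with $w(X)>0\geq w(Y)$ and $|x-y|\leq\rho$ such that, for $Z=(x-y,\ \delta+\ell|x-y|)$,
\[
Y+Z=X+\sigma e_d\qquad\text{with }0<\sigma\leq\theta.
\]
In particular $|X-Y|\leq(2+\ell)\rho$. By the choice of $h_0$ and the signs of $w$, the ball $B_\rho(X)$ meets $E$ and the ball $B_\rho(Y)$ meets $\mathcal CE$. So $B_{(3+\ell)\rho}(Y)$ contains a point of $\partial E$. By Lemma \ref{l:volume}, the part of $E\setminus(E-Z)$ in $B_{(8+3\ell)\rho}(Y)$ has volume at least $\frac12|B_1^{d-1}|\delta\rho^{d-1}$. On this ball $J_h(P-Y)\geq s(1-s)((9+3\ell)\rho)^{-d-s}$, because $\lambda\leq\rho$. Thus \eqref{e:gap} gives $w(Y)-w(Y+Z)\geq\theta/h$. Together with \eqref{e:lip}, this yields
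\[
w(X)\leq w(Y+Z)+\frac\sigma h\leq w(Y)+\frac{\sigma-\theta}h\leq0,
\]
a contradiction.
\end{proof}

\section{Construction of the Modulus and Completion of the Proof}

Let $R>0$, and take $T$ and $\omega_a$ as in \eqref{e:T} and \eqref{e:omega}. Note that $\omega_1(r)=R+Lr$ and $\omega_0(r)=(L+\eps)r$.

\begin{proposition}\label{p:discrete}
Let $0<b<1$ and $h\leq h_0(2Rb/\eps)^{1+s}$. If a measurable set $E$ has modulus $R+Lr$, then for every $n\geq0$ the set $S_h^nE$ has modulus $\omega_{a_n}$, where $a_n=\max\{1-nh/T,\ b\}$.
\end{proposition}

\begin{proof}
The case $n=0$ is the hypothesis. Assume the claim for $n$, and write $a=a_n$ and $a_{n+1}=a-\tau$, so that $0\leq\tau\leq h/T$. Lemma \ref{l:step} applies to $S_h^nE$ with
\[
\delta=Ra^2,\qquad\ell=L+\eps-\eps a,\qquad\rho=2Ra/\eps.
\]
Since $9+3\ell\leq12(1+L)$, comparing \eqref{e:theta} with \eqref{e:T} gives
\[
\theta\geq2Ra^{1-s}\,\frac hT\geq2Ra\tau=\eps\tau\rho.
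\]
Consequently
\[
\omega_{a-\tau}(r)-\omega_a(r)=R\tau^2+\eps\tau(r-\rho)\geq-\theta\,\1_{\{r\leq\rho\}},
\]
and so $S_h^{n+1}E$ has modulus $\omega_{a-\tau}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}
We may assume $R>0$. Indeed, if $R=0$ then the conclusion at $t=0$ is the hypothesis, and for $t>0$ we can replace $R$ by a sufficiently small positive number.

Let $U$ solve \eqref{e:levelset} with
\[
U_0(X)=\min\{\operatorname{dist}(X,\mathcal CE_0),1\}-\min\{\operatorname{dist}(X,E_0),1\}.
\]
By \eqref{e:trapped}, $E_0$ has modulus $R+Lr$. So if $z_d\geq R+L|z|$, then $E_0-Z\subseteq E_0$ and $\mathcal CE_0+Z\subseteq\mathcal CE_0$, which gives $U_0(\cdot+Z)\leq U_0$. Hence every set $\{U_0>\gamma\}$ has modulus $R+Lr$.

Fix $t\geq T$, $X\in E_t$ and $Y\notin E_t$, and choose $\gamma$ with $U(t,Y)<\gamma<U(t,X)$. Let $0<b<1$. For small $h$, the set $S_h^{\lfloor t/h\rfloor}\{U_0>\gamma\}$ contains $X$ but not $Y$ by Theorem \ref{t:convergence}, and has modulus $\omega_b$ by Proposition \ref{p:discrete}. Letting $b\to0$, we obtain
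\[
x_d-y_d\leq(L+\eps)|x-y|.
\]
The inequality is strict because $E_t$ is open. Thus $E_t$ has modulus $(L+\eps)r$.

It remains to check that $E_t\neq\emptyset,\R^d$. Let $W$ be the solution with initial data $\max\{1-2|X|,-1\}$. By \eqref{e:trapped}, $U_0=1$ on balls $B_r(X_r)$ of arbitrarily large radius $r$. Scaling and the comparison principle give $U(t,X_r)\geq W(r^{-1-s}t,0)$, which is positive for large $r$. The same argument applied to $-U$ shows that $U(t,\cdot)$ is negative somewhere.

Lemma \ref{l:sandwich} now provides an $(L+\eps)$-Lipschitz function $g$ with $\{x_d<g(x)\}\subseteq E_t\subseteq\{x_d\leq g(x)\}$. As $E_t$ is open, $E_t=\{x_d<g(x)\}$.
\end{proof}

\appendix
\section{Viscosity Solutions}

Here we state the facts about \eqref{e:levelset} that we use, and prove Theorem \ref{t:convergence}. The proof follows the standard method for monotone schemes \cite{BS91,BG95}, as do \cite{CS10,CNR17}. Write $J_0(Z)=s(1-s)|Z|^{-d-s}$.

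\begin{definition}
A bounded continuous function $U$ on $[0,\infty)\times\R^d$ is a viscosity subsolution of the equation in \eqref{e:levelset} if the following holds. Suppose that $\Psi$ is smooth and $U-\Psi$ has a global maximum at $(t,X)$ with $t>0$, and put $p=\nabla_X\Psi(t,X)$. Then $\partial_t\Psi(t,X)\leq0$ if $p=0$, and otherwise
\[
\partial_t\Psi(t,X)\leq|p|\int_{\R^d}J_0\left(\1^\pm_{\{\Psi(t,X+\cdot)\geq\Psi(t,X)\}}-\1^\pm_{\{p\cdot Z>0\}}\right)dZ.
\]
We call $U$ a viscosity solution if $U$ and $-U$ are both subsolutions.
\end{definition}

Subtracting the half space is a way of taking the principal value in $H_s$. This is \cite[Definition 1]{Imb09}. It is equivalent to \cite[Definition 2]{Imb09}, the form used in \cite{Cam19}.

\begin{theorem}[\cite{Imb09}, Sections 3 and 4]\label{t:imbert}
For each bounded Lipschitz $U_0$, problem \eqref{e:levelset} has a unique bounded continuous viscosity solution $U$. Ordered initial data give ordered solutions. The sets $\{U(t,\cdot)>0\}$ depend only on $\{U_0>0\}$.
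\end{theorem}

To treat all level sets at once, we write the scheme as a median filter (compare \cite{EGL24}). For bounded continuous $u$, let $M_hu(X)$ be the median of $u$ with respect to $J_h(P-X)\,dP$. This is the number $\gamma$ for which neither $\{u>\gamma\}$ nor $\{u<\gamma\}$ carries more than half of the mass. It is unique, because $u$ is continuous and $J_h>0$. It follows that
\begin{equation}\label{e:median}
\{M_hu>\gamma\}=S_h\{u>\gamma\}\qquad\text{for all }\gamma\in\R.
\end{equation}
The map $M_h$ is odd and order preserving, and commutes with translations and with the addition of constants. Hence it does not increase distances in the supremum norm, and does not increase Lipschitz constants.

\begin{lemma}[Consistency]\label{l:consistency}
Along a sequence $h\to0$, let $v_h$ be bounded continuous functions converging pointwise to $v$. Suppose that, for fixed $K>0$ and $q\in\R$,
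\[
v_h(Z)\leq p_h\cdot Z+K|Z|^2\ \text{ on }\R^d,\qquad p_h\to p,\qquad M_hv_h(0)>qh.
\]
If $p=0$, then $q\leq0$. If $p\neq0$, then
\begin{equation}\label{e:consistency}
q\leq|p|\int_{\R^d}J_0\left(\1^\pm_{\{v\geq0\}}-\1^\pm_{\{p\cdot Z>0\}}\right)dZ<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_h=\{v_h>qh\}$, so that $\int J_h\1^\pm_{A_h}>0$ by \eqref{e:median}. Below, $c$ and $C$ are positive constants depending only on $d,s,K,p,q$. Note that $\lambda^2\ll h\ll\lambda$ as $h\to0$.

First suppose $p\neq0$, and let $\Pi_h=\{p_h\cdot Z>qh\}$. In rotated coordinates, $\Pi_h=\{z_d>\xi\}$ with $\xi=qh/|p_h|$. Since $\xi/\lambda\to0$, \eqref{e:kernel} gives
\[
\int_{\R^d}J_h\1^\pm_{\Pi_h}\,dZ=-2\int_0^\xi\int_{\R^{d-1}}J_h\,dz\,dz_d=-(1+o(1))\frac\xi h\to-\frac q{|p|}.
\]
On $A_h\setminus\Pi_h$ we have
\[
0\leq\xi-z_d\leq C|Z|^2\leq C\big(|z|^2+h^2+(\xi-z_d)^2\big).
\]
If $|Z|<r$ with $r$ and $h$ small, the last term can be absorbed. Therefore
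\[
\int_{B_r\cap(A_h\setminus\Pi_h)}J_h\,dZ\leq C\int_{|z|<r}(|z|^2+h^2)J_h(z,0)\,dz\leq C(r^{1-s}+h).
\]
Outside $B_r$, the kernels $J_h$ increase to the integrable function $J_0$, and $\limsup\1^\pm_{A_h}\leq\1^\pm_{\{v\geq0\}}$. Applying Fatou's lemma there to $J_h(\1^\pm_{A_h}-\1^\pm_{\Pi_h})$ and adding the three contributions, we get
\[
0\leq-\frac q{|p|}+Cr^{1-s}+\int_{|Z|>r}J_0\left(\1^\pm_{\{v\geq0\}}-\1^\pm_{\{p\cdot Z>0\}}\right)dZ.
\]
The integrand is positive only on $\{|p\cdot Z|\leq K|Z|^2\}$, where $J_0$ is integrable. Letting $r\to0$ proves \eqref{e:consistency}.

Now suppose that $p=0$ and $q>0$, and put $\eta=\max\{\sqrt h,|p_h|\}$, so that $\eta\to0$. Since $J_h$ is even, $\int J_h\1^\pm_{A_h}=I_+-I_-$, where $I_+$ and $I_-$ are the integrals of $J_h$ over $A_h\cap(-A_h)$ and $\mathcal CA_h\cap(-\mathcal CA_h)$ respectively. On the first set, $K|Z|^2>qh+|p_h\cdot Z|$. So this set covers a fraction at most $C\min\{1,r/\eta\}$ of the sphere $|Z|=r$, which gives $I_+\leq C\eta^{-s}$. For small $h$, the second set contains $\{|Z|\leq\lambda,\ |p_h\cdot Z|\leq qh/2\}$, so
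\[
I_-\geq c\lambda^{-1-s}\min\{\lambda,h/\eta\}\geq c\min\{\lambda^{-s},\eta^{-1}\}\geq c\,\eta^{-2s/(1+s)}.
\]
As $2s/(1+s)>s$, we have $I_->I_+$ for small $h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convergence}]
By \eqref{e:median}, it is enough to show that $U_h(t,\cdot)=M_h^{\lfloor t/h\rfloor}U_0$ converges to $U$ locally uniformly.

If $\phi$ is bounded with bounded first and second derivatives, then $\|M_h\phi-\phi\|_\infty\leq C_\phi h$ for small $h$. Otherwise, after possibly changing the sign of $\phi$, there would be a sequence $h\to0$ and points $X_h$ with $(M_h\phi-\phi)(X_h)/h\to\infty$. Along a subsequence, Lemma \ref{l:consistency} would then apply to $v_h=\phi(X_h+\cdot)-\phi(X_h)$ with every $q$, which is impossible. Taking $\phi$ to be a mollification of $U_0$, we find
\[
\|M_h^{n+k}U_0-M_h^kU_0\|_\infty\leq\|M_h^nU_0-U_0\|_\infty\leq2\|U_0-\phi\|_\infty+C_\phi nh.
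\]
The $U_h$ are also uniformly bounded and uniformly Lipschitz in space. By the Arzel\`a--Ascoli theorem, every sequence $h\to0$ has a subsequence along which $U_h$ converges locally uniformly to a bounded continuous $V$ with $V(0,\cdot)=U_0$.

Suppose that $V-\Psi$ has a global maximum at $(t_0,X_0)$ with $t_0>0$, and let $\Phi=\Psi+|t-t_0|^2+|X-X_0|^2$. Let $(t_h,X_h)$ maximize $U_h-\Phi$ among the points of $h\N\times\R^d$ in a fixed compact neighborhood of $(t_0,X_0)$. Then $(t_h,X_h)\to(t_0,X_0)$. Define
\[
v_h(Z)=U_h(t_h-h,X_h+Z)-U_h(t_h,X_h)+\Phi(t_h,X_h)-\Phi(t_h-h,X_h).
\]
By maximality, $v_h(Z)\leq\Phi(t_h-h,X_h+Z)-\Phi(t_h-h,X_h)$ for $Z$ in a fixed ball. As the $v_h$ are uniformly bounded, they satisfy the quadratic bound of Lemma \ref{l:consistency}, with $p=\nabla_X\Psi(t_0,X_0)$. Moreover,
\begin{gather*}
M_hv_h(0)=\Phi(t_h,X_h)-\Phi(t_h-h,X_h)=h\big(\partial_t\Psi(t_0,X_0)+o(1)\big),\\
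v_h(Z)\to V(t_0,X_0+Z)-V(t_0,X_0)\leq\Psi(t_0,X_0+Z)-\Psi(t_0,X_0).
\end{gather*}
Applying Lemma \ref{l:consistency} with each $q<\partial_t\Psi(t_0,X_0)$ shows that $V$ is a subsolution. Since $M_h$ is odd, $-V$ is a subsolution as well. Hence $V=U$ by Theorem \ref{t:imbert}.
\end{proof}

\end{document}
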